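# Uniform One-Dimensional Fragments with Built-in Relations: a Collapse to Monadic Logic and its Limits

Claude

*Autonomous unpublished manuscript*

**Abstract.** The uniform one-dimensional fragment, UF₁, extends two-variable logic to relations of any arity. We study it with equality and with built-in relations that are exempt from the uniformity condition. We show that its uninterpreted relations can be traded for unary ones without changing the underlying structure. For a subfragment containing two-variable logic this holds over all structures. In particular, $\Sigma^1_1(\mathrm{FO}^2)$ is contained in monadic $\Sigma^1_1$, which answers a question asked by Grädel and Rosen in 1999. For the whole of UF₁ it holds over every class interpretable in the infinite binary tree. Hence UF₁ is decidable with free use of a linear order, of any MSO-definable relations on trees, or of the edge relation of graphs of bounded clique-width. Finally, we show that the quantifier blocks which can be added to this logic without losing decidability are exactly those in $\exists^*\forall^*$ and $\exists^*\forall\exists^*$, and that uniformity cannot be dropped even in existential blocks.

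## 1. Introduction

Much of the value of the two-variable fragment, FO², comes from its tolerance of built-in relations. It stays decidable when a distinguished symbol has to be a linear order [Ott01], an equivalence [KO12] or a tree order [TZ22]. We ask how much of this tolerance survives the passage to relations of higher arity.

**Uniform one-dimensional fragments.** Hella and Kuusisto [HK14] introduced UF₁ by two restrictions. A block of like quantifiers leaves at most one variable free, and the non-unary atoms directly under a block all have the same set of variables. With equality, the logic is NExpTime-complete [KK14]. Fiuk and Kieroński [FK25] allowed blocks that mix the two quantifiers. In the absence of equality they obtained the same complexity for two subfragments: AUF₁⁻, whose blocks are universal or end with $\exists$, and the three-variable AUF₁³. Another equality-free decidable extension, ∀-UF, drops uniformity in existential blocks [FKM24].

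**Built-in relations.** A built-in relation is most useful when it can be used *freely*, that is, regardless of uniformity. For example, *"every night lies within a shift of some nurse, and no shift spans a holiday"* becomes
$$\forall x\,[\mathit{Night}(x)\to\exists y\exists z\exists n\,(y\le x\le z\wedge \mathit{Shift}(y,z,n))]\ \wedge$$
$$\forall y\forall z\forall n\forall u\,[\mathit{Shift}(y,z,n)\wedge y<u<z\to\neg \mathit{Holiday}(u)].$$

Few positive results cover free use. One equivalence relation can be added to UF₁ [KK15] and, by a recent result, to Maslov's class $\overline{\mathrm K}$ [Fiu26]. Iso-Tuisku and Kuusisto [IK18] proved that UF₁ is decidable with one uniformly used linear order and undecidable with two freely used ones. This left the case of one freely used order open.

For two variables much more is known. Toruńczyk and Zeume [TZ22] proved countable satisfiability decidable for FO² with a tree order, atoms definable from it in monadic second-order logic (MSO), and a further linear order. Following Pratt-Hartmann [Pra18], they remove uninterpreted binary symbols, preserving satisfiability, over classes that admit a so-called spread normal form.

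**The question of Grädel and Rosen.** Behind such results lies a question about expressive power. Grädel and Rosen [GR99] asked whether every property of finite digraphs definable in $\Sigma^1_1(\mathrm{FO}^2)$ is definable in monadic $\Sigma^1_1$. Hella and Kuusisto [HK16] proved the analogous statement for polyadic Boolean modal logic with identity, as a step towards this question.

**Our contribution.** Let UF₁[τ] denote UF₁ with free use of equality and of the built-in symbols in $\tau$. For a sentence $\varphi$, let $\exists\sigma\,\varphi$ be the second-order sentence over $\tau$ that quantifies all the uninterpreted symbols of $\varphi$. We prove the following.

1. Suppose that the free variable of each block occurs in the non-unary uninterpreted atoms of that block. Then $\exists\sigma\,\varphi$ is equivalent to a monadic $\Sigma^1_1$ sentence over *all* structures (Theorem 3.1). This answers the question of Grädel and Rosen positively.
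2. For *every* $\varphi$ in UF₁[τ], such an equivalence holds over any class that is MSO-interpretable in the infinite binary tree (Theorem 4.1). Satisfiability over each such class is therefore decidable. This settles the case of one freely used linear order.
3. Blocks from $\exists^*\forall^*$ and $\exists^*\forall\exists^*$ can be added to this result. Every other block causes undecidability over finite linear orders (Theorem 5.1). The blocks of AUF₁⁻ remain safe if there is no equality and elements can be duplicated (Proposition 5.2).
4. Without uniformity, even $\forall\exists^*$-sentences are undecidable over a class of finite trees with MSO-definable relations (Theorem 6.1).

**Organization of the paper.** Section 2 turns the search for uninterpreted relations into a combinatorial problem. Sections 3 and 4 prove the two collapse theorems. Section 5 treats mixed blocks, Section 6 treats non-uniform ones, and Section 7 lists open questions.

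## 2. Preliminaries

### 2.1. Fragments of logic

Signatures are finite and relational, without nullary symbols, and structures are non-empty. Throughout, $\tau$ contains the *built-in* symbols and the disjoint signature $\sigma$ contains the *uninterpreted* ones. We write $[n]$ for $\{1,\dots,n\}$.

**UF₁[τ].** This is the least set of formulas such that:

- (i) it contains every atom with one variable;
- (ii) it is closed under Boolean connectives;
- (iii) it contains $\exists\bar y\,\psi$ whenever the following hold. The sets $\emptyset\ne V\subseteq X$ are finite sets of variables, and $\bar y$ lists $X$ or $X\setminus\{x\}$ for some $x\in X$. The formula $\psi$ has its free variables in $X$. It is a Boolean combination of UF₁[τ]-formulas with at most one free variable, arbitrary $\tau$-atoms and equalities, and $\sigma$-atoms whose set of variables is exactly $V$.

Universal blocks are obtained by negation. The members of $V$ are the *live* variables of the block.

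A formula is *anchored* if the variable $x$ left free in (iii) is always live. The strongly uniform fragment of [KK15], where $V=X$, is anchored, and so are all sentences of FO². The first conjunct of the example in the Introduction is not anchored.

**Monadic $\Sigma^1_1$.** These are the sentences $\exists\bar U\,\theta$ with $\bar U$ unary and $\theta$ first-order.

**Tree-interpretable classes.** Consider the full binary tree $\{0,1\}^*$ with its two successor relations. A class $\mathcal C$ of $\tau$-structures is *tree-interpretable* if there are MSO formulas $\delta(\bar X)$, $\eta(x,\bar X)$ and $\eta_P(\bar x,\bar X)$, for $P\in\tau$, with the following property. Up to isomorphism, $\mathcal C$ consists of the structures with domain defined by $\eta$ and relations defined by the $\eta_P$, where the set parameters $\bar X$ satisfy $\delta$. This notion is preserved by adding MSO-definable relations and by passing to MSO-definable subclasses.

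### 2.2. Normal form

A sentence is in *normal form* if it has the shape
$$\bigwedge_j\forall\bar x\,\psi_j(\bar x)\ \wedge\ \bigwedge_{i\in[m]}\forall x\exists\bar y\,\chi_i(x,\bar y),\tag{2.1}$$
where each matrix is quantifier-free and has a non-empty set of live variables. Each of its $\sigma$-atoms uses either one variable or exactly the live ones.

**Lemma 2.1.** *From a UF₁[τ]-sentence one can compute a normal form sentence, with additional unary symbols, such that the same $\tau$-structures expand to models of the two sentences. If the input is anchored, then $x$ is live in every $\chi_i$.*

*Proof.* This is the usual Scott-style renaming. Write each block without a free variable as $\exists x(\exists\bar y\,\psi)$ with $x$ live. Regard the outer quantifier as a block with a dummy free variable, which we declare live.

Now repeatedly replace an innermost block $\exists\bar y\,\psi(x,\bar y)$ by a fresh atom $P(x)$, and add the conjuncts $\forall x\exists\bar y\,(P(x)\to\psi)$ and $\forall x\forall\bar y\,(\psi\to P(x))$. Together they say that $P$ is the set defined by the block. Finally, close the remaining quantifier-free formula universally. ∎

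From here to the end of Section 4 we fix a sentence $\varphi$ of the form (2.1). Let $k\ge2$ bound the number of variables in its conjuncts.

### 2.3. Tables, patches and solutions

A *table* on a finite set $S$ with $|S|\ge2$ is a $\sigma$-structure with domain $S$ in which every true fact mentions all the elements of $S$. It is an outer-structure in the sense of [FK25], without the 1-types.

A *base* on a $\tau$-structure $\mathfrak A$ is an expansion $\mathfrak B$ of $\mathfrak A$ by unary predicates $D_R$, for $R\in\sigma$. We read $D_R(a)$ as $R(a,\dots,a)$.

An expansion of $\mathfrak A$ to $\sigma$ amounts to a base and an independent choice of a table on each finite set with at least two elements. The truth of a matrix under an assignment depends only on the base and on the table on the set of values of the live variables. If that set is a singleton, the truth depends on the base alone.

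Fix a base $\mathfrak B$.

- A table on $S\subseteq B$ is *legal* if it makes every $\psi_j$ true under every assignment that maps the live variables onto $S$.
- A *patch* is a pair $(\bar a,t)$, where $\bar a$ is a tuple of $l$ distinct elements, $2\le l\le k$, and $t$ is a table on $[l]$. Its *cell* is the set of entries of $\bar a$. It *prescribes* on its cell the image of $t$ under $j\mapsto a_j$.
- Two patches *clash* if they have the same cell and prescribe different tables.
- A pair $(a,i)\in B\times[m]$ is a *request*, with *owner* $a$, unless $\chi_i$ is true under some assignment that maps $x$ to $a$ and maps all live variables to one element.
- A patch *serves* $(a,i)$ if it prescribes a legal table that makes $\chi_i$ true under some assignment mapping $x$ to $a$ and the live variables onto the cell.
- A *solution* assigns a serving patch to every request so that no two of these patches clash.

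There are finitely many tables on $[l]$, so being a request, legality and serving are effectively first-order definable in $\mathfrak B$. Let $\beta_{i,t}(x,\bar z)$ say that $(\bar z,t)$ is a patch serving $(x,i)$. Let $\theta_0$ say that every set with between $2$ and $k$ elements has a legal table, and that each $\psi_j$ holds whenever its live variables are all equal.

**Lemma 2.2.** *A $\tau$-structure satisfies $\exists\sigma\,\varphi$ iff some base on it satisfies $\theta_0$ and has a solution.*

*Proof.* In a model of $\varphi$ all tables are legal. Choosing witnesses for every request, with their actual tables, gives a solution.

Conversely, put the prescribed tables on the cells of a solution. Put legal tables on the other sets of size between $2$ and $k$, and arbitrary tables on larger sets. The universal conjuncts hold by $\theta_0$ and legality. The other conjuncts hold because every request is served. ∎

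It remains to certify the existence of a solution using only unary predicates.

## 3. The collapse over arbitrary structures

This section proves the following.

**Theorem 3.1.** *From an anchored UF₁[τ]-sentence $\varphi$ one can compute a monadic $\Sigma^1_1$ sentence that is equivalent to $\exists\sigma\,\varphi$ over all $\tau$-structures, finite or infinite.*

**Corollary 3.2.** *Every $\Sigma^1_1(\mathrm{FO}^2)$ sentence, with equality allowed, is equivalent to a monadic $\Sigma^1_1$ sentence.*

We use colours to split a solution into pieces of bounded size that cannot interfere with each other. Colouring elements along chains of witnesses is familiar from two-variable logic; compare the cyclic witnessing scheme of [GKV97] and the chromatic models of [Pra05].

*Stage 1: The sentence.* Put $d=m(k-1)$ and $N=2(d+d^2+d^3)+1$. We guess a base. For each element $a$ we also guess a colour $c(a)\in[N]$ and sets $I_1(a),\dots,I_m(a)\subseteq[N]$. Finitely many unary predicates suffice for this. For a finite set $S$, let
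$$\mathrm{core}(S)=\{b\in S:\ \text{some request }(b,j)\text{ has }I_j(b)=c(S)\}.$$

Let $O\subseteq B$ have at most $k$ elements, and let $I\subseteq[N]$. An *$(O,I)$-solution* assigns a serving patch to every request $(b,j)$ with $b\in O$ and $I_j(b)=I$. No two of these patches may clash, and each of their cells $S$ must satisfy $c(S)=I$ and $\mathrm{core}(S)=O$.

An $(O,I)$-solution consists of at most $km$ patches. Hence there is a first-order sentence $\theta_1$ saying:

> for every request $(a,i)$ there is a set $O\ni a$ of size at most $k$ that has an $(O,I_i(a))$-solution.

Our monadic sentence asserts that some guess satisfies $\theta_0\wedge\theta_1$.

*Stage 2: From the sentence to a solution.* Choose one $(O,I)$-solution for each pair $(O,I)$ that has one. A cell $S$ determines the pair $(\mathrm{core}(S),c(S))$, so patches chosen for different pairs have different cells. Thus no two chosen patches clash. By $\theta_1$, every request is served by one of them.

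*Stage 3: From a solution to the sentence.* Take a solution, and let $S(a,i)$ be the cell assigned to $(a,i)$. Since $\varphi$ is anchored, $a\in S(a,i)$. Write $a\to b$ if $b=a$ or $b$ belongs to some $S(a,i)$.

At most $D=d+d^2+d^3$ other elements are reachable from an element in three steps. A loopless digraph of out-degree at most $D$ has a proper colouring with $2D+1$ colours. Indeed, every finite subgraph has a vertex of degree at most $2D$, and compactness covers the infinite case. So we can choose $c$ such that
$$a\to b\to b'\to a'\ \text{ and }\ c(a)=c(a')\quad\text{imply}\quad a=a'.\tag{3.1}$$
As $\to$ is reflexive, this applies to shorter paths too. Put $I_i(a)=c(S(a,i))$ for requests $(a,i)$, and $I_i(a)=\emptyset$ otherwise. Note that $a\in\mathrm{core}(S(a,i))$.

**Claim 3.3.** *Let $S=S(a,i)$ and $S'=S(b,j)$. If $b\in S$ and $c(S)=c(S')$, then $\mathrm{core}(S)=\mathrm{core}(S')$.*

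*Proof.* Let $e\in\mathrm{core}(S)$. Some request of $e$ has a cell with colour set $c(S)$, and this cell contains an element $a'$ of colour $c(a)$. As $a\to e\to a'$, we get $a'=a$ by (3.1). Hence $e\to a$.

The cell $S'$ contains an element $e'$ of colour $c(e)$. As $e\to a\to b\to e'$, we get $e'=e$. So $e\in S'$, and therefore $e\in\mathrm{core}(S')$.

We have shown that $\mathrm{core}(S)\subseteq\mathrm{core}(S')$. In particular $a\in S'$, so the same argument with the two requests exchanged gives the other inclusion. ∎

Given a request $(a,i)$, take $O=\mathrm{core}(S(a,i))$. By Claim 3.3, the given solution restricts to an $(O,I_i(a))$-solution. Thus $\theta_1$ holds. Together with Lemma 2.2, this proves Theorem 3.1.

## 4. The whole fragment over tree-interpretable classes

Without anchoring, a cell need not contain the owners of the requests it serves, and it may serve arbitrarily many of them. The argument of Section 3 then breaks down.

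Say that a structure is *locally in* $\mathcal C$ if it belongs to $\mathcal C$, or if all its countable elementary substructures do.

**Theorem 4.1.** *Let $\mathcal C$ be tree-interpretable. From the interpretation and a UF₁[τ]-sentence $\varphi$ one can compute a monadic $\Sigma^1_1$ sentence that is equivalent to $\exists\sigma\,\varphi$ over all structures locally in $\mathcal C$. Consequently, satisfiability of UF₁[τ] over $\mathcal C$ is decidable.*

We show that in a suitably minimal solution only boundedly many elements are used across any cut of the tree. This lets us label the elements so that the table of each used cell is determined by its labels. Fix a base $\mathfrak B$ on a structure locally in $\mathcal C$.

### 4.1. Cuts of bounded index

Let $F\subseteq B$ be finite. A *cut* is a partition of $F$ into two sides. Consider a formula $\beta_{i,t}$, a set $Y$ of its free variables, and one side of the cut. Two assignments of $Y$ into this side are *equivalent* if they give $\beta_{i,t}$ the same truth value under every assignment of the remaining free variables into the other side. The cut has *index at most $r$* if, for all such choices, there are at most $r$ equivalence classes.

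**Lemma 4.2.** *One can compute a number $r$, independent of $\mathfrak B$, with the following property. Every finite $F\subseteq B$ is a set of nodes of a finite tree of degree at most $3$ in which deleting any edge induces a cut of $F$ of index at most $r$.*

*Proof.* If necessary, pass to a countable elementary substructure of $\mathfrak B$ containing $F$. This preserves the formulas $\beta_{i,t}$ on $F$. So we may assume that $\mathfrak B$ is interpreted in $\{0,1\}^*$, with the sets $D_R$ as further parameters. Each $\beta_{i,t}$ then translates into an MSO formula. Let $q$ bound the quantifier ranks of these formulas.

Take the tree of all prefixes of words in $F$. Deleting one of its edges splits $\{0,1\}^*$ into two parts. Equip each part with its endpoint of that edge and with its share of the parameters and assigned variables. By the composition theorem for MSO [She75, Mak04], the rank-$q$ types of the two parts determine the rank-$q$ type of the whole tree.

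Hence two assignments into one part that give it the same type are equivalent. The number of types has a computable bound, which we take as $r$. ∎

### 4.2. Minimal solutions

Suppose that $\mathfrak B$ has a solution. Well-order $B$, and order tuples of equal length lexicographically. Consider the solutions that give each request the same second component $t$ as the given solution does. Compare them pointwise, by their tuples.

Every chain has a lower bound, obtained by giving each request its least tuple in the chain. This is a solution, since any two of its patches occur together in some member of the chain. By Zorn's lemma there is a minimal solution. We fix one, and speak of *the* tuple and *the* cell of a request. Minimality gives:

> **(M)** Let a request have the patch $(\bar a,t)$. If it is also served by $(\bar b,t)$ with $\bar b<\bar a$, then $(\bar b,t)$ clashes with the patch of another request.

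Let $\Omega$ be a finite set of requests, and let $F_0$ consist of their owners and the elements of their cells. For each subset of $F_0$ that is the cell of some request, choose one such request. Add the chosen requests to $\Omega$, obtaining $\Omega'$. Add their owners to $F_0$, obtaining a finite set $F$.

An element *crosses* a cut of $F$ if it belongs to the cell of a request in $\Omega$ whose owner is on the other side.

**Lemma 4.3.** *There is a number $w$, computable from $\varphi$ and $r$, such that at most $w$ elements cross any cut of $F$ of index at most $r$.*

*Proof.* Let $(a,i)\in\Omega'$ have the patch $(\bar a,t)$. Let $J$ be the set of positions $j$ such that $a_j$ is on the same side as $a$. The restriction of $\bar a$ to $J$ is the *near part* of the request, and the rest is its *far part*.

The *kind* of the request consists of the side of $a$, the data $i,t,J$, and the equivalence class, for $\beta_{i,t}$, of the assignment $x\mapsto a$, $z_j\mapsto a_j$ $(j\in J)$. There are at most $K=2^{k+1}mTr$ kinds, where $T$ is the total number of tables on $[2],\dots,[k]$. We make two observations about requests $\rho,\rho'\in\Omega'$ of the same kind.

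(a) *The near part of $\rho$ and the far part of $\rho'$, together with $t$, form a patch serving $\rho$.* This follows from the definition of equivalence.

(b) *If $\rho$ and $\rho'$ have the same near part, they have the same far part.* Suppose that the tuple of $\rho'$ is smaller. By (a), the patch of $\rho'$ serves $\rho$. That patch belongs to the solution, so it clashes with none of its patches. This contradicts (M).

Now let $\rho_1,\dots,\rho_n\in\Omega$ have the same kind, with far parts $f_1<\dots<f_n$. By (b), their near parts $e_1,\dots,e_n$ are distinct.

For $q<p$, the tuple composed of $e_p$ and $f_q$ is smaller than the tuple of $\rho_p$. By (a), it forms with $t$ a patch serving $\rho_p$. By (M), its set of entries is the cell of some request, and hence of a request in $\Omega'$. These $n(n-1)/2$ tuples are distinct, so they yield at least $n(n-1)/(2\,k!)$ distinct cells.

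Consider a request in $\Omega'$ with one of these cells. Depending on the side of its owner, its near part enumerates the entries of some $e_p$ or those of some $f_q$. For each kind there are at most $2n\cdot k!$ such near parts. By (b), the kind and the near part determine the cell. Therefore
$$\frac{n(n-1)}{2\,k!}\le 2n\cdot k!\cdot K,\qquad\text{that is,}\qquad n\le 4K(k!)^2+1.$$
Every crossing element occurs in a far part, so $w=kK(4K(k!)^2+1)$ suffices. ∎

### 4.3. Reading tables from labels

Call a labelling $\lambda$ of $B$ *good* for a set of requests if the following two conditions hold.

- It is injective on each of their cells.
- Whenever two of these cells have the same set of labels, $\lambda$ maps their prescribed tables to the same table.

**Lemma 4.4.** *There is a number $N$, computable from $\varphi$ and $w$, such that some labelling $\lambda:B\to[N]$ is good for the set of all requests.*

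*Proof.* Goodness is a conjunction of conditions that each involve finitely many elements. By compactness of $[N]^B$, it suffices to treat a finite set $\Omega$ of requests. Define $F_0$ and $F$ as above, take the tree given by Lemma 4.2, and root it.

*Stage 1: A digraph of bounded out-degree.* For $b\in F_0$, let $T_b$ be the least subtree containing $b$ and the owners of all requests in $\Omega$ whose cells contain $b$. If an edge belongs to $T_b$, then $b$ crosses the corresponding cut. By Lemma 4.3, each edge lies in at most $w$ of these subtrees. Hence each node lies in at most $d+1$ of them, where $d=3w$.

List $F_0$ by non-decreasing depth of the top node of $T_b$. Write $b\to b'$ if $b'$ precedes $b$ and $T_{b'}$ meets $T_b$. In that case $T_{b'}$ contains the top node of $T_b$. So $b$ has at most $d$ out-neighbours, and any two of them are joined by an arc.

The subtrees of the elements of the cell of a request in $\Omega$ all contain its owner. Hence the last element of such a cell has arcs to all its other elements.

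*Stage 2: Colours and labels.* Going along the list, give each $b$ a colour $c(b)\in[d^2+d+1]$ different from the colours of all elements reachable from $b$ in one or two steps. Then an element and its out-neighbours have pairwise distinct colours. In particular, $c$ is injective on the cells of $\Omega$, and each such cell is determined by its last element and its set of colours.

Let $\lambda(b)$ consist of $c(b)$ and the set of $c$-images of the prescribed tables of those cells of $\Omega$ in which $b$ is last. Thus $\lambda(b)$ lists at most one table on any set of colours. The number $N$ of possible labels is computable. Elements outside $F_0$ are labelled arbitrarily.

*Stage 3: Correctness.* Let $S,S'$ be cells of $\Omega$ with $\lambda(S)=\lambda(S')$. Let $b,b'$ be their last elements, and let $I=c(S)=c(S')$. Take $e\in S$ with $\lambda(e)=\lambda(b')$.

Suppose that $e\ne b$, so that $b\to e$. The label of $e$ lists a table on $I$. So $e$ is last in a cell with colour set $I$, and therefore $e\to b''$ for some $b''$ of colour $c(b)$. The path $b\to e\to b''$ contradicts the choice of colours.

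Hence $\lambda(b)=\lambda(b')$. The tables on $S$ and $S'$ are both mapped by $c$ to the unique table on $I$ listed in this label. On the set $\lambda(S)$, labels and colours determine each other. So the two tables also have the same image under $\lambda$. ∎

*Proof of Theorem 4.1.* Let $g$ range over the finitely many functions that assign a table on $I$ to each $I\subseteq[N]$ with $2\le|I|\le k$. Let $\theta_g$ be the first-order sentence saying that every request is served by a patch such that $\lambda$ is injective on its cell $S$ and maps its prescribed table to $g(\lambda(S))$. Our monadic sentence guesses a base and a labelling $\lambda$, and asserts
$$\theta_0\wedge\bigvee_g\theta_g.$$

Patches that conform to the same $g$ cannot clash. So this sentence implies $\exists\sigma\,\varphi$ by Lemma 2.2. Over structures locally in $\mathcal C$, the converse follows from Lemmas 2.2 and 4.4.

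Finally, the existence of a member of $\mathcal C$ satisfying a given MSO sentence is expressed by an MSO sentence about the full binary tree. The MSO theory of that tree is decidable [Rab69]. ∎

### 4.4. Applications

**Corollary 4.5.** *With equality, uninterpreted relations of any arity, and free use of the built-in relations, satisfiability of UF₁ is decidable over each of the following:*

1. *all linear orders, all finite linear orders, all well-orders, $(\mathbb N,<)$, $(\mathbb Z,<)$ and $(\mathbb Q,<)$, each with or without the successor relation;*
2. *the real line $(\mathbb R,<)$;*
3. *finite ordered unranked trees with any fixed list of MSO-definable relations;*
4. *all structures, or all finite structures, with a fixed number of nested equivalence relations;*
5. *finite graphs of clique-width at most a fixed number.*

*Proof.* The countable linear orders are the subsets of $\{0,1\}^*$ under the left-to-right order. The countable members of each class in (1) form an MSO-definable subclass. Trees are interpreted by the first-child, next-sibling encoding. Countable sets with nested equivalences are the sets of leaves of countable trees of bounded depth. For (5), see [CE12]. In (1) and (4), countable models suffice by the Löwenheim–Skolem theorem.

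The real line is locally in the class of copies of $(\mathbb Q,<)$. So Theorem 4.1 reduces (2) to deciding which monadic $\Sigma^1_1$ sentences hold in $(\mathbb R,<)$. This is possible because the universal monadic second-order theory of $(\mathbb R,<)$ is decidable [BG85]. ∎

## 5. Mixed blocks of quantifiers

Following [FK25], call a prenex sentence *simple* if each of its $\sigma$-atoms uses either one variable or all of them. Built-in atoms and equalities are again unrestricted. For $\Pi\subseteq\{\forall,\exists\}^*$, let UF₁[τ]+Π consist of the conjunctions of UF₁[τ]-sentences and simple sentences with prefixes in $\Pi$.

**Theorem 5.1.** *If $\Pi\subseteq\exists^*\forall^*\cup\exists^*\forall\exists^*$, then Theorem 4.1 holds for UF₁[τ]+Π. Otherwise, satisfiability of UF₁[<]+Π over finite linear orders is undecidable.*

For the first part, name the leading existential variables $z_j$ by fresh unary predicates $C_j$, and say in UF₁ that these are singletons. Replace $\exists\bar z\forall\bar x\,\psi$ by $\forall\bar z\bar x\,(\bigwedge_jC_j(z_j)\to\psi)$. Replace $\exists\bar z\forall x\exists\bar y\,\psi$ by $\forall x\exists\bar z\bar y\,(\bigwedge_jC_j(z_j)\wedge\psi)$. The results are in UF₁[τ].

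Every other prefix contains $\forall\exists\forall$ or $\forall\forall\exists$ as a subsequence. We treat these two prefixes first.

### 5.1. Undecidability

**Tilings.** Let $\mathcal D$ be a finite set of Wang tiles, with a distinguished edge colour called white. A *framed rectangle* is a correct tiling of a finite rectangle whose white edges are exactly its boundary edges. Its existence is undecidable, by the usual encoding of halting computations (see [vEB97]). We use the following notions.

- $(d,e)\in\mathrm{Hor}$ if the right edge of $d$ matches the left edge of $e$ and, unless this edge is white, their bottom edges are both white or both non-white.
- $(d,e)\in\mathrm{Ver}$ if the top edge of $d$ matches the bottom edge of $e$, and their left edges are both white or both non-white.
- A *corner* is a tile whose left and bottom edges are white.

A *cyclic tiling* is a finite set with commuting permutations $h,v$ and a tile on each point. Some tile must be a corner, and the steps along $h$ and $v$ must respect Hor and Ver, respectively.

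A cyclic tiling yields a framed rectangle. To see this, unfold it into a periodic tiling of $\mathbb Z^2$ with a corner at the origin. Whiteness of a left edge depends only on the column. Let $p>0$ be the first column after $0$ with white left edges. Within columns $0,\dots,p-1$, whiteness of a bottom edge depends only on the row. Let $q>0$ be the first row after $0$ with white bottom edges there. The resulting $p\times q$ rectangle is framed.

Conversely, a framed $p\times q$ rectangle yields two cyclic tilings for $n=pq$. Repeating it tiles $\mathbb Z_n^2$ with the unit shifts. Listing its rows one after another tiles $\mathbb Z_n$ with the shifts $+1$ and $+p$.

Identify a linear order of size $n$ with $\mathbb Z_n$, and put
$$s(x,z,u):=\big(x<z\wedge\neg(x<u<z)\big)\vee(z\le u\le x).$$
Then $\forall u\,s(x,z,u)$ holds iff $z=x+1$ in $\mathbb Z_n$.

**The block $\forall\exists\forall$.** Use unary predicates to give each element exactly one tile, and require a corner. Let $\mathrm{Hor}(x,z)$ and $\mathrm{Ver}(x,y)$ abbreviate the corresponding Boolean combinations of these predicates. Add
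$$\forall x\exists y\forall z\,\big(F(x,y,z)\wedge\mathrm{Ver}(x,y)\big),\qquad\forall x\exists y\forall z\,G(x,y,z),$$
$$\forall xyzu\,\Big[\big((F(x,y,z)\wedge G(y,z,x))\vee(G(x,y,z)\wedge F(y,z,x))\big)\to s(x,z,u)\wedge\mathrm{Hor}(x,z)\Big].$$

In a model, let $f$ and $g$ be witness functions for the first two sentences. By the third, $g(f(x))=f(g(x))=x+1$, and the step from $x$ to $x+1$ respects Hor. Thus $f$ is a permutation, and $f(x+1)=f(g(f(x)))=f(x)+1$. We obtain a cyclic tiling.

Conversely, take the tiling of $\mathbb Z_n$ above. Let $F(x,y,z)$ mean $y=x+p$, and let $G(x,y,z)$ mean $y=x+1-p$. This gives a model.

**The block $\forall\forall\exists$.** Use ternary symbols $T_d,E_d,W_d,N_d,S_d$ for $d\in\mathcal D$. The point $(x,y)$ carries $d$ if $T_d(x,y,x)$ holds. In UF₁[<] we say that:

- each triple satisfies exactly one $T_d$, and some point carries a corner;
- each of $E_d(x,z,y)$, $W_d(x,z,y)$, $N_d(x,z,y)$, $S_d(x,z,y)$ implies $s(x,z,u)$ for all $u$;
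- $E_d$ and $W_e$ are disjoint unless $(d,e)\in\mathrm{Hor}$;
- $N_d$ and $S_e$ are disjoint unless $(d,e)\in\mathrm{Ver}$.

For each $d$ and each atom $\alpha$ among $E_d(x,z,y)$, $W_d(z,x,y)$, $N_d(y,z,x)$, $S_d(z,y,x)$, add
$$\forall x\forall y\exists z\,\big[(z=x\wedge\neg T_d(x,y,z))\vee\alpha\big].$$

Suppose that $(x,y)$ carries $d$ and $(x+1,y)$ carries $e$. Then $(x,x+1,y)$ belongs to both $E_d$ and $W_e$, so $(d,e)\in\mathrm{Hor}$. The vertical direction is analogous. Hence every model gives a cyclic tiling of $\mathbb Z_n^2$.

Conversely, given such a tiling, let $T_d(x,y,z)$ hold iff $(x,y)$ carries $d$. Put into the other relations only the triples forced by the sentences. This gives a model.

**Longer blocks.** Suppose that a prefix contains one of these two blocks as a subsequence. Let $\bar v$ be the variables of its remaining quantifiers. Define in UF₁[<] a predicate $\mathit{Min}$ that holds exactly at the least element.

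Append $\bar v$ to every ternary atom of the appropriate reduction, and relativise these variables to $\mathit{Min}$. In the simple sentences, quantify them as the prefix dictates. In the UF₁[<]-sentences, add them to the block containing the atom. The new sentences say that the old ones hold for the relations obtained by fixing the extra arguments to the least element. This completes the proof of Theorem 5.1.

### 5.2. Classes closed under duplication

A linear order makes equality definable. We now show that the blocks of AUF₁⁻ are harmless for classes whose built-in relations cannot tell copies of an element apart.

For a non-empty set $J$, let $\mathfrak A\times J$ be the structure on $A\times J$ whose relations are pulled back along the projection $\pi$ to $A$.

**Proposition 5.2.** *Let $\mathcal C$ be tree-interpretable and closed under $\mathfrak A\mapsto\mathfrak A\times J$ for finite $J$. Then satisfiability over $\mathcal C$ is decidable for conjunctions of equality-free simple sentences whose prefixes are universal or end with $\exists$.*

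This applies, for example, to countable or finite structures with a total preorder or with nested equivalences. The proof adapts the construction in [FK25, Section 3.2]. We use the *extension function* obtained there from Hall's theorem. It is an injective map $\mathrm{ext}$ that adds one element of $[2k]$ to each non-empty subset of $[2k]$ of size less than $k$.

*Proof.* Let $k\ge 2$ bound the lengths of the prefixes. Define legality and $\theta_0$ from the universal conjuncts, as in Section 2.3.

In each other conjunct, replace the matrix by the statement that some legal table on the set of values of the variables makes the matrix true. If that set is a singleton, just evaluate the matrix in the base. Let $\theta$ assert that some base satisfies $\theta_0$ and the modified conjuncts. Every model of the input satisfies $\theta$, and satisfiability of $\theta$ over $\mathcal C$ is decidable.

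Suppose that a base $\mathfrak B$ witnesses $\theta$. Let $J=[2k]\times E$, where $E$ consists of the pairs formed by a conjunct and an order type of a tuple of length less than $k$. Call the two components of a member of $J$ its *layer* and its *code*. Fix a linear order on $B\times J$.

For $S\subseteq B\times J$, a legal table on $\pi(S)$ pulls back to a legal table on $S$. If $\pi(S)$ is a singleton, we use the predicates $D_R$ in place of a table. Pulling back preserves the truth of matrices, since they are equality-free.

Consider the verification game on $\mathfrak B\times J$ for a non-universal conjunct with at least two variables. The existential player follows, through $\pi$, her winning strategy for the modified conjunct on $\mathfrak B$. She gives her final witness the layer that $\mathrm{ext}$ adds to the layers already played. Its code records the conjunct and the order type of the preceding moves.

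The set of elements of a play now determines the play. By injectivity of $\mathrm{ext}$ it determines the final witness, whose code determines the rest. So each play can be given its own pulled-back legal table making the matrix true. Give the remaining sets legal tables. Conjuncts with one variable depend only on the base, so we obtain a model over a member of $\mathcal C$. ∎

## 6. An excursion into non-uniform blocks

Without equality and built-in relations, uniformity is not needed in existential blocks [FKM24]. Moreover, over words with successor, second-order sentences $\exists\sigma\,\exists^*\forall\exists^*\psi$ define only regular languages [EGG00]. One might therefore expect Theorem 4.1 to extend to arbitrary $\forall\exists^*$-sentences. It does not.

**Theorem 6.1.** *There is a tree-interpretable class of finite structures over which satisfiability of $\forall\exists^*$-sentences is undecidable. One binary uninterpreted symbol, together with unary ones, suffices.*

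We force a binary relation $R$ to match up paths of equal length. The matchings between shorter paths will supply the pointers needed to match longer ones.

*Stage 0: The class.* Consider a finite ordered tree. The *spine* $A(v)$ of a node $v$ is the path from $v$ through first children down to a leaf. Let $h(v)$ be its number of edges. Let $v[i]$ be the node $a\in A(v)$ with $h(a)=i$. Write $a^\uparrow$ for the parent of $a$.

The children of $v$ other than the first are its *agents*. Each agent $u$ of $v$ has two *markers* $\mu(u),\nu(u)\in A(u)\cup\{v\}$. Spines of distinct agents are disjoint, so the markers can be recorded by two sets of nodes. The absence of a mark on $A(u)$ stands for $v$. We require that:

- the root is not a leaf, and siblings are either all leaves or all inner nodes;
- every inner non-root node $v$ has agents, its first agent $u$ has both markers at $u[0]$, and its last agent has both markers at $v$.

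Every condition used below that mentions neither $R$ nor tiles is MSO-definable in such a marked tree. We take these finitely many conditions as the built-in relations. This gives a tree-interpretable class.

*Stage 1: The axioms.* An agent $u$ of $v$ *reads* a pair $(a,b)$ if the following holds, together with the same condition for $b$ and $\nu(u)$:
$$a=\mu(u)=v,\qquad\text{or}\qquad \mu(u)\ne v,\quad a\in A(v)\setminus\{v\},\quad R(a,\mu(u)).$$

For all consecutive siblings $v,w$, with $f$ the first child of their parent, we require the following.

- **(A1)** If $v$ and $w$ are leaves, then $R(v,w)$ and $R(f,w)$.
- **(A2)** Every agent of $v$ reads a pair $(a,b)$ such that $R(b,w[0])\leftrightarrow b=v[0]$, and such that some $c\in A(w)$ satisfies:
  - $R(a,c)$ and $(a=v\leftrightarrow c=w)$;
  - if $a\ne v$, then $R(b,c^\uparrow)\leftrightarrow b=a^\uparrow$.
- **(A3)** Every agent of $w$ reads a pair $(a,b)$ such that some $c\in A(v)$ satisfies:
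  - $R(c,a)$ and $(R(c,b)\leftrightarrow b=a)$;
  - if $v\ne f$, then some $d\in A(f)$ has $R(d,c)$ and $(R(d,b)\leftrightarrow b=a)$.

Next let $u,u'$ be consecutive agents of a non-root node $v$. Write $z\approx z'$ if either $z=z'=v$, or both differ from $v$ and $R(z,z')$ holds.

- **(A4)** One of the following holds:
  - $\nu(u)\ne v$, $\ \mu(u)\approx\mu(u')$ and $\nu(u)^\uparrow\approx\nu(u')$;
  - $\nu(u)=v$, $\ \mu(u)\ne v$, $\ \mu(u)^\uparrow\approx\mu(u')$ and $\nu(u')=u'[0]$.

Each axiom is a $\forall\exists^*$-sentence. The universal variable stands for $w$ in (A1), and for an agent in the other axioms.

*Stage 2: What the axioms force.* Siblings $v,w$, with $v$ to the left of $w$, are *matched* if $h(v)=h(w)$ and
$$R(a,b)\iff h(a)=h(b)\qquad\text{for all }a\in A(v),\ b\in A(w).$$
A node $v$ is *ready* if each of its agents reads exactly one pair, and every pair in $A(v)^2$ is read by one of them.

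**Claim 6.2.** *Assume (A1)–(A4). Every child other than a first child is matched with its preceding sibling and with its first sibling. Every inner non-root node is ready.*

*Proof.* We proceed from the leaves upwards, and consider the children of a node $g$. If they are leaves, (A1) gives the first assertion for them. Otherwise they are ready by induction.

Let $v,w$ be consecutive children. Let $C(i)$ be the statement that $i\le\min(h(v),h(w))$ and that $v[i]$ is the only $b\in A(v)$ with $R(b,w[i])$. Since $v$ is ready, (A2) gives $C(0)$.

Assume $C(i)$. Apply (A3) to the agents of $w$ that read $(w[i],b)$, for all $b\in A(w)$. Each of them has to choose $c=v[i]$. Hence $w[i]$ is the only $b\in A(w)$ with $R(v[i],b)$.

Now apply (A2) to the agents of $v$ that read $(v[i],b)$, for all $b\in A(v)$. Each of them has to choose $c=w[i]$. Hence $i=h(v)$ iff $i=h(w)$, and if neither equality holds we get $C(i+1)$. By induction on $i$, the nodes $v$ and $w$ are matched.

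Let $f$ be the first child of $g$, and suppose that $v\ne f$. By induction along the siblings, $f$ and $v$ are matched. So in (A3), an agent reading $(w[i],b)$ has to choose $c=v[i]$ and $d=f[i]$. Thus $f$ and $w$ are matched.

Finally, suppose that $g$ is not the root. Each agent $u$ of $g$ is matched with the first child of $g$. So it reads exactly one pair, namely $(g[h(\mu(u))],\,g[h(\nu(u))])$. By (A4), the pairs of indices of consecutive agents are lexicographic successors in $\{0,\dots,h(g)\}^2$. They start at $(0,0)$ and end at $(h(g),h(g))$. Hence $g$ is ready. ∎

*Stage 3: The reduction.* By Claim 6.2, the spines of the children of the root are the columns of a rectangle, and $R$ joins its horizontal neighbours.

Every size $p\times q$ occurs in this way. Take a tree whose root has $p$ children and whose leaves all have depth $q$. Give each inner non-root node $v$ exactly $(h(v)+1)^2$ agents, with markers running through all pairs of heights in lexicographic order. Let $R(a,b)$ mean $h(a)=h(b)$. Then (A1)–(A4) hold.

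Now place tiles on the columns using unary predicates. Sentences with prefix $\forall\exists$ can say that each node of a column has exactly one tile, that adjacent tiles match, and that exactly the boundary edges are white. A conjunction of $\forall\exists^*$-sentences is equivalent to a single one. The resulting sentence is satisfiable over our class iff a framed rectangle exists. This proves Theorem 6.1.

## 7. Conclusions

Uninterpreted relations used in a uniform and one-dimensional way can be replaced by unary predicates. This holds over all structures in the anchored case, and over all tree-interpretable classes in general. With built-in relations, the restrictions defining UF₁ leave little room. Sentence prefixes can be extended only by leading existential quantifiers, and uniformity cannot simply be dropped from existential blocks.

Three questions remain.

1. What is the exact complexity of UF₁[<]? Our procedures go through MSO, and we have not optimised them.
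2. Does Theorem 3.1 hold without anchoring?
3. Does Theorem 6.1 hold over words with a linear order? Our proof makes essential use of branching.
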